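\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\IN}{IN}
\DeclareMathOperator{\Div}{div}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the isoperimetric inequality for surfaces with spectrally nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of K.~Xu's isoperimetric inequality for closed surfaces with $\lambda_1(-\Delta+\beta K)\geq0$, $\beta>\frac14$. The original proof rests on the Fiala--Hartman--Shiohama--Tanaka theory of parallel curves and their cut loci. We replace this theory by one linear Dirichlet problem and the inequality $(w^2-1)\log w\geq0$. We also gain a factor of two for $\beta>\frac12$, and remove the loss in the exponent for $\frac14<\beta<\frac12$.
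\end{abstract}

\section{Introduction}

This article concerns surfaces $\Sigma$ whose Gauss curvature $K$ satisfies $\lambda_1(-\Delta+\beta K)\geq\lambda\geq0$ for some constant $\beta>0$. Explicitly,
\begin{equation}\label{eq:spectral}
\int_\Sigma\big(|\D\varphi|^2+\beta K\varphi^2\big)\geq\lambda\int_\Sigma\varphi^2
\end{equation}
for all compactly supported Lipschitz functions $\varphi$. The standard examples, with $\beta=1$, are two-sided stable minimal surfaces in 3-manifolds of nonnegative scalar curvature.

Xu \cite{Xu} showed that (\ref{eq:spectral}) controls the global geometry of a closed surface when $\beta>\frac14$. The principal result is an isoperimetric inequality \cite[Theorem 1.2]{Xu}, and our purpose is to prove it in a simpler way. We do not revisit the conformal results of \cite[Section 4]{Xu}, where this inequality is applied to H\"older precompactness and almost rigidity.

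\subsection{The isoperimetric inequality}

\begin{defn}
For a closed surface $\Sigma$, put
\[\IN(\Sigma):=\inf_{\Omega}\frac{|\p\Omega|^2}{\min\{|\Omega|,|\Omega^c|\}},\]
where $\Omega$ runs over the regions with nonempty smooth boundary.

Let $\gamma$ be a nonempty finite union of disjoint smooth simple closed curves in a surface without boundary, not necessarily compact. We call $N_\rho=\{d(\cdot,\gamma)<\rho\}$ a collar if its closure is compact and $d(\cdot,\gamma)$ has supremum $\rho$ on every component of $N_\rho\setminus\gamma$.
\end{defn}

\begin{theorem}[isoperimetric inequality]\label{thm:main} {\ }

Suppose that $\lambda_1(-\Delta+\beta K)\geq0$ on a closed surface $\Sigma$.

(1) If $\beta>\frac12$, then
\begin{equation}\label{eq:main1}
\IN(\Sigma)\geq\frac{(2\beta-1)^2}{8\beta^2}\cdot\frac{|\Sigma|}{\diam(\Sigma)^2}.
\end{equation}
For the same $\beta$, a collar $N_\rho$ in any surface satisfies
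\begin{equation}\label{eq:local}
|N_\rho|\leq\frac{4\beta}{2\beta-1}\,\rho\,|\gamma|,
\end{equation}
provided only that the first Dirichlet eigenvalue of $-\Delta+\beta K$ on $N_\rho$ is nonnegative.

(2) If $\frac14<\beta\leq\frac12$ and $\epsilon>0$, then
\begin{equation}\label{eq:main2}
\IN(\Sigma)\geq C(\beta,\epsilon)\Big(\frac{|\Sigma|}{\diam(\Sigma)^2}\Big)^{\frac1{4\beta-1}+\epsilon}.
\end{equation}
If $\frac14<\beta<\frac12$, this also holds with $\epsilon=0$.
\end{theorem}

In \cite{Xu} the denominator in (\ref{eq:main1}) is $16\beta^2$, and $\epsilon$ is required to be positive. The exponent $\frac1{4\beta-1}$ is the one that appears in \cite[Example B.2]{Xu} as the limit of possible improvement. Our definition of a collar spells out what is used in the proof in \cite{Xu}, namely that each side of $\gamma$ reaches the distance $\rho$. Without this requirement, (\ref{eq:local}) fails for a tiny circle on the unit sphere with $\rho=1$.

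\subsection{The viscous approach}

As in \cite{Xu}, we insert functions of the distance $d$ to a curve into (\ref{eq:spectral}). This method goes back to Pogorelov \cite{Pogorelov}, and was developed by Gromov--Lawson \cite{GL}, Colding--Minicozzi \cite{CM}, Castillon \cite{Castillon} and B\'erard--Castillon \cite{BC}. Its difficulty lies in estimating $\int K\psi(d)$. The usual route is to differentiate the length of $\{d=s\}$, although these sets may be singular and their length may jump. One then needs to know that almost all of them are piecewise smooth, that the length is differentiable almost everywhere, and that the singular part of its derivative has a sign. These facts come from the analysis of the cut locus by Fiala \cite{Fiala}, Hartman \cite{Hartman} and Shiohama--Tanaka \cite{ST1,ST2}, and are quoted in \cite[Lemma 2.1]{Xu}. Later comparison theorems under spectral hypotheses, such as \cite{AX,HW}, proceed through weighted perimeters or volumes, whereas Theorem \ref{thm:main} concerns the unweighted ones.

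We estimate $\int K\psi(d)$ without looking at the cut locus. Approximate $d$ by the smooth solution of
\[\tau\Delta f=|\D f|^2-1,\qquad\tau>0.\]
This equation helps in two ways. First, $f$ has no interior local minimum, which controls the topology of its sublevel sets. Second, $\Delta f$ has the same sign as $\log|\D f|$, so that
\[\Div\big((1-\log|\D f|)\D f\big)\leq|\D f|\,\Div\frac{\D f}{|\D f|}.\]
The right side is integrated by the Gauss--Bonnet formula on smooth level curves. This pointwise inequality takes the place of the whole regularity theory.

The remaining argument also becomes shorter. Both (\ref{eq:main1}) and (\ref{eq:main2}) follow from one estimate, Lemma \ref{lemma:profile}. We do not need the topological type of $\Sigma$, nor the volume comparison theorem that enters the original proof of (\ref{eq:main2}).

The approximation of $d$ by $f$ is due to Varadhan \cite{Varadhan}. We prove what we need about it by standard maximum principle arguments; compare Evans--Ishii \cite{EI}. Applying Gauss--Bonnet along the level sets of a solution to an elliptic equation is in the spirit of Stern \cite{Stern}, and of \cite{HKKZ} in the spectral setting. Proposition \ref{prop:curvature} and Corollary \ref{cor:fundamental} are versions of known inequalities, see \cite[Section 2.2]{BC} and \cite[Lemma 2.3]{Xu}. It is their proof that we believe to be new. The linear test functions, and the scaling by the inradius on each side of the curve, are taken from \cite{Xu}.

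\vspace{12pt}

Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}. Appendix \ref{sec:app}, which is not needed for that proof, recovers the volume and diameter bounds of \cite{Xu} from the same inequality.

\vspace{12pt}

\textbf{Notations.} Surfaces are smooth and connected. Both length and area are written $|\cdot|$, and measures are omitted from integrals. We write $t_+=\max(t,0)$. The letter $C$ stands for a positive constant that may change between occurrences. It depends only on $\Omega$ in Subsection \ref{subsec:smooth}, and only on $\beta$ afterwards.

\section{The Method of Vanishing Viscosity}\label{sec:proof}

\subsection{Smoothing the distance function}\label{subsec:smooth}

Let $\Omega$ be a compact surface with nonempty smooth boundary, and let $d=d(\cdot,\p\Omega)$. For $\tau>0$, solve the linear problem
\[\tau^2\Delta v=v\ \text{ in }\Omega,\qquad v=1\ \text{ on }\p\Omega.\]
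By the maximum principle and Hopf's lemma, $0<v<1$ in the interior and $\D v\ne0$ on $\p\Omega$. Set $f=-\tau\log v$ and $w=|\D f|$. Then $f$ is smooth, vanishes on $\p\Omega$, is positive in the interior, and satisfies
\begin{equation}\label{eq:pde}
\tau\Delta f=w^2-1.
\end{equation}
Where $w>0$, let $\nu=\D f/w$, and let $\kappa=\Div\nu$ be the geodesic curvature of the level curves. On $\p\Omega$, the vector $\nu$ is the inner unit normal. We have
\begin{equation}\label{eq:split}
\Delta f=\p_\nu w+\kappa w,\qquad|\kappa w|\leq|\D^2f|.
\end{equation}

\begin{lemma}\label{lemma:smooth}
We have $w\leq1+C\tau$. As $\tau\to0$, $w\to1$ in $L^1(\Omega)$ and $f\to d$ uniformly.
\end{lemma}

\begin{proof}
We claim that $\Delta f\leq Cw$ at a maximum point of $w$. If the point is on $\p\Omega$, then $\p_\nu w\leq0$, and the claim follows from (\ref{eq:split}) since $\kappa$ is the curvature of $\p\Omega$. If it is interior, then $\D\Delta f=0$ there by (\ref{eq:pde}), and the claim follows from Bochner's formula:
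\[0\geq\tfrac12\Delta w^2=|\D^2f|^2+Kw^2\geq\tfrac12(\Delta f)^2+Kw^2.\]
Thus $w^2-1\leq C\tau w$ at this point, and so $w\leq1+C\tau$ everywhere. Together with
\[\int_\Omega(1-w^2)=-\tau\int_\Omega\Delta f=\tau\int_{\p\Omega}w\longrightarrow0,\]
this gives $w\to1$ in $L^1$. It also gives $f\leq(1+C\tau)d$.

For a lower bound on $f$, fix a smooth function $u$ with $u|_{\p\Omega}=0$ and $\max|\D u|<1$. At a negative minimum of $f-u$ we would have $|\D u|^2-1=\tau\Delta f\geq\tau\Delta u$, which is impossible for small $\tau$. Hence $f\geq u$ for small $\tau$. Such functions $u$ approximate $d$ uniformly, as one sees by mollifying $(1-\delta)(d-\delta)_+$.
\end{proof}

\subsection{The fundamental inequality}

\begin{prop}\label{prop:curvature}
Let $\Omega$ and $d$ be as above, and let $\rho=\max d$. If $\psi:[0,\rho]\to\mathbb R$ is nonincreasing, $C^1$ and piecewise $C^2$, then
\begin{equation}\label{eq:curvature}
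\begin{aligned}
\int_\Omega\big(K\psi(d)+\psi''(d)\big)\leq{}&|\psi'(0)|\,|\p\Omega|+2\pi\chi(\Omega)\psi(\rho)\\
&+\psi(0)\Big(\int_\Omega K-2\pi\chi(\Omega)\Big).
\end{aligned}
\end{equation}
\end{prop}

Since $|\D d|=1$ almost everywhere, each level set of $d$ has zero area. The finitely many jumps of $\psi''$ are therefore harmless.

\begin{proof}
Extend $\psi$ past $\rho$ by its tangent line, and let $M=\max f$. Where $w>0$, equations (\ref{eq:pde}) and (\ref{eq:split}) give
\begin{equation}\label{eq:key}
\Div\big((1-\log w)\D f\big)=\kappa w-\frac{(w^2-1)\log w}{\tau}\leq\kappa w.
\end{equation}
To allow for critical points, take $0<\delta<1$ and use the Lipschitz field $X=(1-\log\max(w,\delta))\D f$. It satisfies $\Div X\leq\kappa w$ on $\{w>\delta\}$, and $\Div X=(1-\log\delta)\Delta f\leq0$ almost everywhere on $\{w\leq\delta\}$. On $\p\Omega$ we have $\langle X,\nu\rangle\leq w(1-\log w)\leq1$. Since $\psi'\leq0$, the divergence theorem for $\psi'(f)X$ yields
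\[\int_\Omega\psi''(f)\langle X,\D f\rangle\leq|\psi'(0)|\,|\p\Omega|+\int_{\{w>\delta\}}|\psi'(f)|\,\kappa w.\]
Let $\delta\to0$, recalling that $\kappa w$ is bounded. By the coarea formula,
\begin{equation}\label{eq:coarea}
\int_\Omega\psi''(f)\,w^2(1-\log w)\leq|\psi'(0)|\,|\p\Omega|+\int_0^M|\psi'(t)|\Big(\int_{\{f=t\}}\kappa\Big)dt,
\end{equation}
where the left integrand is understood to vanish when $w=0$.

By Sard's theorem, almost every $t\in(0,M)$ is a regular value of $f$. Fix such a $t$. Every component of $\{f\leq t\}$ meets $\p\Omega$, because at an interior local minimum (\ref{eq:pde}) would give $\Delta f<0$. Every component also meets $\{f=t\}$, because $\Omega$ is connected and $t<M$. So each component has at least two boundary circles, and $\chi(\{f\leq t\})\leq0$. Equivalently, $\chi(\{f\geq t\})\geq\chi(\Omega)$. The Gauss--Bonnet formula on $\{f\geq t\}$, whose inner normal is $\nu$, now gives
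\[\int_{\{f=t\}}\kappa\leq\int_{\{f\geq t\}}K-2\pi\chi(\Omega).\]
By Fubini's theorem, the last term of (\ref{eq:coarea}) is thus at most
\[\int_\Omega K\big(\psi(0)-\psi(f)\big)-2\pi\chi(\Omega)\big(\psi(0)-\psi(M)\big).\]
Finally let $\tau\to0$. By Lemma \ref{lemma:smooth}, $M\to\rho$, $\psi(f)\to\psi(d)$ uniformly, $\psi''(f)\to\psi''(d)$ boundedly almost everywhere, and $w^2(1-\log w)\to1$ in $L^1$. This gives (\ref{eq:curvature}).
\end{proof}

Call a function $\phi$ on an interval \emph{admissible} if it is Lipschitz, nonnegative and nonincreasing, and $\phi^2$ is $C^1$ and piecewise $C^2$. Write
\[Q[\phi]:=\beta(\phi^2)''-(\phi')^2=(2\beta-1)(\phi')^2+2\beta\phi\phi''.\]

\begin{cor}\label{cor:fundamental}
Let $\gamma\subset\Sigma$ be a nonempty finite union of disjoint smooth simple closed curves, and let $d=d(\cdot,\gamma)$.

(1) Suppose that $\Sigma$ is closed. Cut it along $\gamma$ into compact connected pieces $\Omega_i$, and set $\rho_i=\max_{\Omega_i}d$. Let $\phi_i$ be admissible functions on $[0,\rho_i]$ with a common value at $0$. If (\ref{eq:spectral}) holds for the function equal to $\phi_i(d)$ on $\Omega_i$, then
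\begin{equation}\label{eq:fundamental}
\sum_i\int_{\Omega_i}\big(Q[\phi_i]+\lambda\phi_i^2\big)(d)\leq2\beta\sum_i\Big(\pi\chi(\Omega_i)\phi_i(\rho_i)^2+|\phi_i(0)\phi_i'(0)|\,|\p\Omega_i|\Big).
\end{equation}

(2) Suppose that $N_\rho$ is a collar and that (\ref{eq:spectral}) holds on $H^1_0(N_\rho)$. If $\phi$ is admissible on $[0,\rho]$ and $\phi(\rho)=0$, then
\begin{equation}\label{eq:collar}
\int_{N_\rho}\big(Q[\phi]+\lambda\phi^2\big)(d)\leq4\beta\,|\phi(0)\phi'(0)|\,|\gamma|.
\end{equation}
\end{cor}

\begin{proof}
(1) Bound the curvature term of (\ref{eq:spectral}) by applying (\ref{eq:curvature}) on each $\Omega_i$ with $\psi=\phi_i^2$. The terms on the second line of (\ref{eq:curvature}) add up to $\psi(0)\big(\int_\Sigma K-2\pi\chi(\Sigma)\big)=0$.

(2) We may assume that $\Sigma$ is closed: otherwise, double a compact smooth domain containing $\overline{N_\rho}$ in its interior, and keep the metric near $\overline{N_\rho}$. Extend $\phi$ by zero and apply (1). The collar condition gives $\rho_i\geq\rho$, so $\phi(\rho_i)=0$. Also $\sum_i|\p\Omega_i|=2|\gamma|$.
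\end{proof}

\subsection{Derivation of the isoperimetric inequality}

For a closed surface $\Sigma$, put $z=|\Sigma|/\diam(\Sigma)^2$.

\begin{lemma}\label{lemma:profile}
Suppose that $\Sigma$ is closed and $\lambda_1(-\Delta+\beta K)\geq0$. If $h$ is admissible on $[0,1]$ and $Q[h]\geq1$, then
\begin{equation}\label{eq:profile}
\sqrt z\leq2\sqrt{\pi\beta}\,h(1)+2\beta\,|h(0)h'(0)|\sqrt{2\IN(\Sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
Under disjoint unions, $m(\Omega):=\min\{|\Omega|,|\Omega^c|\}$ is subadditive and $|\p\Omega|^2$ is superadditive. So if $\Omega$ or its complement is disconnected, one of its components has fewer boundary circles and no larger ratio $|\p\Omega|^2/m(\Omega)$. To compute $\IN(\Sigma)$, it therefore suffices to consider decompositions into two connected pieces $\Omega_1,\Omega_2$ with common boundary $\gamma$.

For such a decomposition, let $m=m(\Omega_1)$ and $Z=|\Omega_1|/\rho_1^2+|\Omega_2|/\rho_2^2$. Then $Z\geq z$ and $1/\rho_1+1/\rho_2\leq\sqrt{2Z/m}$. Take $\phi_i(s)=h(s/\rho_i)$ in (\ref{eq:fundamental}). Since $\chi(\Omega_i)\leq1$, we get
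\[Z\leq4\pi\beta\,h(1)^2+2\beta\,|h(0)h'(0)|\sqrt{\frac{2|\gamma|^2}{m}}\cdot\sqrt Z.\]
For nonnegative numbers, $Z\leq A^2+B\sqrt Z$ implies $\sqrt Z\leq A+B$. It remains to take the infimum over the decompositions.
\end{proof}

For $\beta>\frac14$, set $b=4\beta-1$ and $p=2\beta/b$, so that $2p-1=1/b$. For a positive function $y$ and a constant $a>0$, differentiation gives
\begin{equation}\label{eq:power}
Q[y^a]=ab(a-p)\,y^{2a-2}(y')^2+2\beta a\,y^{2a-1}y''.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}] {\ }

(1) Taking $h(s)=(1-s)/\sqrt{2\beta-1}$ in (\ref{eq:profile}) gives (\ref{eq:main1}). Taking $\phi(s)=\rho-s$ and $\lambda=0$ in (\ref{eq:collar}) gives (\ref{eq:local}).

(2) First let $\frac14<\beta<\frac12$, so that $0<b<1$. For $t\geq1$, the function $y(t)=2t-t^b$ satisfies $t\leq y\leq2t$ and $0<y'\leq2$. By (\ref{eq:power}) and $b+1/b\geq2$,
\[Q[y^p]=4\beta^2(1-b)\,y^{1/b}\,t^{b-2}\geq c^2,\qquad c:=2\beta\sqrt{1-b}.\]
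Hence Lemma \ref{lemma:profile} applies, for every $\sigma>0$, to
\[h(s)=\frac\sigma c\,\Big[y\Big(1+\frac{1-s}\sigma\Big)\Big]^p.\]
Here $h(1)=\sigma/c$ and $|h(0)h'(0)|\leq C\sigma(1+1/\sigma)^{1/b}$. So there is $C_0=C_0(\beta)$ such that
\[\sqrt z\leq C_0\,\sigma\Big(1+(1+1/\sigma)^{1/b}\sqrt{\IN(\Sigma)}\Big)\qquad\text{for all }\sigma>0.\]
Small geodesic disks show that $\IN(\Sigma)\leq4\pi$, so the choice $\sigma=1$ gives $z\leq C$. Next choose $\sigma=\sqrt z/(2C_0)$, which is therefore bounded above in terms of $\beta$. We obtain
\[\IN(\Sigma)\geq\Big(\frac\sigma{1+\sigma}\Big)^{2/b}\geq C^{-1}z^{1/b}.\]
This is (\ref{eq:main2}) with $\epsilon=0$. Since $z\leq C$, it implies (\ref{eq:main2}) for every $\epsilon>0$.

Finally let $\beta=\frac12$. Dividing (\ref{eq:spectral}) by $\beta$ shows that the hypothesis persists for every $\beta'\in(0,\beta)$. Apply the estimate just proved to the value $\beta'\in(\frac14,\frac12)$ with $\frac1{4\beta'-1}=1+\epsilon$.
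\end{proof}

\appendix

\section{Volume and Diameter Bounds}\label{sec:app}

The following are Theorems 1.3 and 1.4 of \cite{Xu}. Given Corollary \ref{cor:fundamental}, the first is deduced as in \cite{Castillon,Xu}. The second is proved in \cite{Xu} with weighted geodesics or $\mu$-bubbles; the use of test functions for such bounds goes back to \cite{GL}. We keep $\beta>\frac14$, $b$ and $p$ as in (\ref{eq:power}).

\begin{theorem}[volume comparison]
If $\Sigma$ is closed and $\lambda_1(-\Delta+\beta K)\geq0$, then for $x\in\Sigma$ and $0<r\leq\diam(\Sigma)$,
\[\min\big\{\tfrac14\IN(\Sigma),\tfrac12z\big\}\,r^2\leq|B(x,r)|\leq C(\beta)\,r^2.\]
\end{theorem}

\begin{proof}
Cut along a small circle $\gamma=\p B(x,\delta)$. Use the constant $1$ on the small disk, and $\phi(s)=(1-\frac s{2r})_+^{p+1}$ on the other piece. By (\ref{eq:power}), $Q[\phi]\geq0$ everywhere and $Q[\phi]\geq C^{-1}r^{-2}$ for $s\leq r$. So (\ref{eq:fundamental}) gives
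\[C^{-1}r^{-2}\,|B(x,r)\setminus B(x,\delta)|\leq4\pi\beta+\beta(p+1)|\gamma|/r.\]
The upper bound follows as $\delta\to0$.

By the coarea formula, $V(s)=|B(x,s)|$ is absolutely continuous, and $V'(s)$ is the perimeter of $B(x,s)$ for almost every $s$. The inequality defining $\IN(\Sigma)$ extends to sets of finite perimeter by approximation. Hence $V'\geq\sqrt{\IN(\Sigma)V}$ almost everywhere as long as $V\leq\frac12|\Sigma|$. Integrating, we find $V(r)\geq\min\{\frac14\IN(\Sigma)r^2,\frac12|\Sigma|\}$, and $|\Sigma|\geq zr^2$.
\end{proof}

\begin{theorem}[diameter bound]
A complete surface satisfying (\ref{eq:spectral}) with $\lambda>0$ has diameter at most $2\pi\beta/\sqrt{\lambda(4\beta-1)}$, and is thus compact.
\end{theorem}

\begin{proof}
Suppose $d(x_1,x_2)>2\rho$. Choose a compact connected smooth domain $U$ that contains $\overline{B(x_1,\rho)}$ in its interior and misses $\overline{B(x_2,\rho)}$. Let $\gamma$ be the boundary of the component of $\Sigma\setminus U$ containing $x_2$. Both sides of $\gamma$ are connected and contain a point at distance greater than $\rho$ from $\gamma$. Hence $N_\rho$ is a collar.

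Let $\phi(s)=\cos^p(\frac{\pi s}{2\rho})$. By (\ref{eq:power}), $Q[\phi]=-\mu\phi^2$ with $\mu=\pi^2\beta^2/(b\rho^2)$. If $p\geq1$, then $\phi$ is admissible, and (\ref{eq:collar}) gives $\lambda\leq\mu$ because $\phi'(0)=0$. If $p<1$, then $\phi''\leq0$, so for $0<\delta<1$ the admissible function $(\phi-\delta)_+$ satisfies $Q[(\phi-\delta)_+]\geq-\mu\phi^2$. Using it in (\ref{eq:collar}) and letting $\delta\to0$, we again get $\lambda\leq\mu$. This says that $2\rho\leq2\pi\beta/\sqrt{\lambda b}$.
\end{proof}

\end{document}
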